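\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\EE{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cX{\mathcal{X}}
\newcommand\x{\mathbf{x}}
\newcommand\ve{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Weak approximation in the family of quintic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

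\begin{abstract}
We show that $100\%$ of the everywhere locally soluble quintic hypersurfaces over $\QQ$ in at least $26$ variables satisfy weak approximation away from a finite set of places, given by an explicit local condition. At least $98\%$ satisfy weak approximation away from the real place, and a positive proportion satisfy it at all places.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study weak approximation for a typical hypersurface over $\QQ$. Let $X$ be a smooth projective variety over $\QQ$ and let $\Sigma$ be a finite set of places. We say that $X$ satisfies \emph{weak approximation away from $\Sigma$} if $X(\QQ)$ is non-empty and dense in $\prod_{v\notin\Sigma}X(\QQ_v)$. When $\Sigma=\emptyset$ we speak simply of \emph{weak approximation}. A smooth hypersurface of dimension at least $3$ has constant Brauer group, so Colliot-Th\'el\`ene's conjecture on rationally connected varieties \cite{CT} contains the following prediction.

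\begin{conjecture}[Colliot-Th\'el\`ene]\label{con}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\leq n$ over $\QQ$, with $n\geq4$. If $X$ is everywhere locally soluble, then it satisfies weak approximation.
\end{conjecture}

Bright, Browning and Loughran \cite{BBL} gave conditions on a family under which $100\%$ of its everywhere locally soluble members \emph{fail} weak approximation. They pointed out that the opposite is expected when the Brauer group of a typical member is constant. For hypersurfaces, the existence part of this expectation was conjectured by Poonen and Voloch \cite{PV} and proved by Browning, Le Boudec and Sawin \cite{BLS}: in the range of Conjecture~\ref{con}, the Hasse principle holds $100\%$ of the time. (See \cite{BZ} for cubic surfaces.)

Weak approximation is a problem of a different kind. Averaging over the coefficients finds only points whose height is bounded in terms of the equation. It therefore supplies finitely many points on each hypersurface, whereas weak approximation imposes infinitely many conditions on each one.

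For general quintics, the known results come from the circle method. Birch \cite{Birch} treats smooth quintics in $129$ variables, and Skinner \cite{Skinner} proves weak approximation in that range. The best current bound is due to Diao and Wurzinger \cite{DW}, who obtain the Hasse principle and an asymptotic formula in $61$ variables. Below this, as far as we know, even the Zariski density of rational points has been proved only for special quintics, such as those in \cite{Mas}. We shall need $26$ variables.

Throughout the paper we fix $n\geq25$. Let $V$ be the affine space of quintic forms in $n+1$ variables, let $N=\dim V$, and let $X_F\subset\PP^n$ be the hypersurface $F=0$. Densities in $V(\ZZ)$ are taken by ordering forms by their largest coefficient in absolute value. The everywhere locally soluble forms have positive density \cite{PV}, and a statement holds for $100\%$ of them if the exceptions have density zero.

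\begin{theorem}\label{thm:main}
Let $n\geq25$.
\begin{enumerate}
\item For $100\%$ of the everywhere locally soluble $F\in V(\ZZ)$, the variety $X_F$ satisfies weak approximation away from a finite set of places.
\item The $F\in V(\ZZ)$ for which $X_F$ satisfies weak approximation away from $\infty$ have lower density at least $1-0.02\cdot2^{25-n}\geq0.98$.
\item The $F\in V(\ZZ)$ for which $X_F$ satisfies weak approximation have positive lower density.
\end{enumerate}
\end{theorem}

In particular, $X_F(\QQ)$ is Zariski dense for $100\%$ of the everywhere locally soluble $F$, and it is not thin (see \cite[\S3.5]{Serre}).

The exceptional places can be described. Write
\[
F(sx+ty)=\sum_{j=0}^5F_j(x,y)s^{5-j}t^j,
\]
so that $F_j(x,y)=F_{5-j}(y,x)$. A real point is \emph{balanced} if the Hessian matrix of $F$ there has at least $11$ positive and $11$ negative eigenvalues. By convention every $p$-adic point is balanced.

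\begin{definition}\label{def:acc}
A place $v$ is \emph{accessible} for $F\in V(\QQ_v)$ if $X_F(\QQ_v)\neq\emptyset$ and, for every $y\in X_F(\QQ_v)$, the system
\begin{equation}\label{eq:back}
F_0(z,y)=F_1(z,y)=F_2(z,y)=F_3(z,y)=0
\end{equation}
has a balanced non-singular solution $z\neq y$ in $\PP^n(\QQ_v)$.
\end{definition}

Here a solution is non-singular if the differentials of the equations are independent. The system says that the line $zy$ has contact of order at least $4$ with $X_F$ at $z$.

\begin{theorem}\label{thm:acc}
For $100\%$ of the everywhere locally soluble $F\in V(\ZZ)$, the set $\Sigma$ of inaccessible places is finite, and the closure of $X_F(\QQ)$ in $\prod_vX_F(\QQ_v)$ contains
\[
\prod_{v\in\Sigma}O_v\times\prod_{v\notin\Sigma}X_F(\QQ_v)
\]
for some non-empty open sets $O_v\subset X_F(\QQ_v)$.
\end{theorem}

These results fall short of Conjecture~\ref{con} for $100\%$ of quintics. No obstruction is expected at an inaccessible place, but our construction need not reach every point there. Also, unlike the circle method, the theorems allow a set of exceptions of density zero.

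The proof uses averaging only to start a process that then runs on each hypersurface separately. A line with contact of order $4$ at a rational point $x$ meets $X_F$ in one further rational point. Such lines are parametrised by the intersection of a quadric and a cubic, where weak approximation follows from known results on cubic forms. We show that at a large prime, even one of bad reduction, two such steps lead from any local point to any other. At the remaining places compactness leaves only finitely many conditions on the starting point, and these can be met by averaging.

Several ingredients have precedents. Lines of contact order $d-1$ are classical in unirationality problems and are used systematically by Cheng \cite{Cheng}. Iterated tangent constructions were applied to weak approximation on cubics by Swarbrick Jones \cite{SJ}. Solving a quadric and a cubic together by restricting to an isotropic subspace is a known device; see \cite{BDH,BCR} for work on such pairs. Our averaging argument is a version of that in \cite{BLS}, with local conditions added, and large primes are controlled by Ekedahl's sieve as in \cite{BBL,PV}.

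In \S\ref{s:dens} we estimate how often a place is accessible and deduce Theorem~\ref{thm:main}. Large primes are treated in \S\ref{s:eke}. In \S\ref{s:strat} we reduce Theorem~\ref{thm:acc} to three further propositions. Two are geometric and are proved in \S\ref{s:chains}; the third is analytic and is proved in \S\ref{s:moment}.

\section{Local densities}\label{s:dens}

\subsection{Finite places}

\begin{lemma}\label{lem:p}
For every prime $p$ there is a subset of $V(\FF_p)$, of proportion at most $1200\,p^{9-n}$, such that $p$ is accessible for each $F\in V(\ZZ_p)$ whose reduction lies outside it.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:back} has a non-singular solution $z\neq y$ over $\FF_p$ for every $y\in X_F(\FF_p)$. Such a $y$ exists by Chevalley's theorem, and $z$ is then a smooth point of $X_F$. Hence $p$ is accessible, by Hensel's lemma. We bound the probability that this supposition fails for a random $F\in V(\FF_p)$.

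Fix $y$, and choose coordinates $X_0,\dots,X_n$ with $y=(1,0,\dots,0)$. Put $r=n-1$ and take $z=(0,1,w)$ with $w\in\FF_p^r$. Then \eqref{eq:back} becomes $f_5(w)=\dots=f_2(w)=0$, where the $f_i$ are independent uniformly random polynomials of degree at most $i$. They are also independent of $F(y)$. Put
\[
T_i=\{w: f_2(w)=\dots=f_i(w)=0\},\qquad t=p^{r-4}.
\]

If the bilinear form attached to $f_2$ has rank at least $8$, then each non-trivial Gauss sum for $f_2$ has modulus at most $p^{r-4}$, so $\#T_2\geq\frac{15}{16}p^3t$. Otherwise its radical contains a subspace of codimension $7$. There are at most $4p^{7(r-7)}$ such subspaces, and each imposes at least $7(r-7)+\binom{r-7}2$ linear conditions. So this case has probability at most $4p^{-\binom{r-7}2}\leq t^{-2}$.

For $i\geq3$, the values of $f_i$ at any four distinct points are independent. Given $T_{i-1}$, with $\mu=\#T_{i-1}/p\geq1$, we therefore have $\EE(\#T_i-\mu)^4\leq3\mu^2+\mu\leq4\mu^2$. Hence
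\[
\Pr(\#T_i<\eta\mu)\leq4(1-\eta)^{-4}\mu^{-2}\qquad(0<\eta<1).
\]
Taking $\eta=\frac23,\frac35,\frac13$ in turn, we obtain
\[
\#T_3\geq\tfrac58p^2t,\qquad\#T_4\geq\tfrac38pt,\qquad\#T_5\geq\tfrac18t,
\]
apart from further events of probability at most $24t^{-2}$, $100t^{-2}$ and $144t^{-2}$.

Let $\xi$ be the number of singular points of $T_5$. A given $w$ is such a point with probability at most $p^{-4}\cdot\#\PP^3(\FF_p)\cdot p^{-r}\leq p^{-r}$. For two distinct points, choose affine coordinates in which they are $0$ and $(1,0,\dots,0)$. The monomials $1,w_1,w_j,w_1w_j$ show that the values of $f_i,\partial_2f_i,\dots,\partial_rf_i$ at the two points are independent. Both are therefore singular points of $T_5$ with probability at most
\[
\left(p^{-4}\cdot\#\PP^3(\FF_p)\cdot p^{1-r}\right)^2\leq4p^{-2r}.
\]
Thus $\EE\xi^2\leq5$, and $\Pr(\xi\geq t/8)\leq320t^{-2}$.

Altogether, the probability that there is no non-singular solution is less than $600t^{-2}$. The expected number of points $y\in X_F(\FF_p)$ is at most $2p^r$, and $1200p^rt^{-2}=1200p^{9-n}$.
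\end{proof}

\subsection{The real place}

We record two geometric facts, which will be used again later.

\begin{lemma}\label{lem:ben}
Let $r>s$. Over an algebraically closed field, consider $s$-tuples of forms on $\PP^r$ of given degrees, all at least $2$. Those which do not define an integral scheme of dimension $r-s$ form a set of codimension at least $\binom{r-s+1}2$.
\end{lemma}

\begin{proof}
Let $Y\subset\PP^r$ be integral and Cohen--Macaulay of dimension $k\geq2$, and let $e\geq2$. Benoist \cite[Th\'eor\`eme~0.5(i)]{Ben} shows that the hypersurfaces of degree $e$ which do not cut $Y$ in an integral divisor have codimension at least $\binom{e+k-1}e-k$. This is at least $\binom k2$. Apply it to one form at a time.
\end{proof}

\begin{lemma}\label{lem:hess}
For a general complex quintic form, the locus in projective space where the Hessian matrix has corank at least $3$ has codimension at least $6$.
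\end{lemma}

\begin{proof}
At a fixed non-zero vector, the Hessian is a surjective linear function of the form, with values in the symmetric matrices. The matrices of corank at least $3$ have codimension $6$.
\end{proof}

\begin{lemma}\label{lem:real}
The real place is accessible for all forms in a non-empty open subset of $V(\RR)$.
\end{lemma}

\begin{proof}
A form of odd degree has real zeros. By compactness and the implicit function theorem, accessibility is then an open condition, so one example suffices.

Let $m=\lfloor(n+1)/2\rfloor\geq13$ and let $G$ be a quintic form on $\CC^m$. Fix $y'\neq0$ and a coordinate hyperplane $H$ not containing $y'$. As $G$ varies, the restrictions to $H$ of $G_j(\cdot,y')$, for $0\leq j\leq3$, are arbitrary forms of degrees $5,4,3,2$. We have $\binom{m-5}2>m-1$. Hence Lemma~\ref{lem:ben} shows that, for general $G$, they define an integral scheme of dimension $m-6$ for every choice of $y'$ and $H$. By Lemma~\ref{lem:hess}, this scheme has a smooth point $z'$ at which the Hessian of $G$ has rank at least $m-2\geq11$.

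Now let $F=\mathrm{Re}\,G$ on $\RR^{2m}$, and add $X_n^5$ if $n+1$ is odd. Any $y\in X_F(\RR)$ has a non-zero component $y'\in\CC^m$. Take $z=z'$, with last coordinate $0$ if $n+1$ is odd. This is a solution of \eqref{eq:back}. It is non-singular, because the real parts of $\CC$-independent linear forms are $\RR$-independent. It is balanced, because the real part of a complex quadratic form of rank $k$ has $k$ eigenvalues of each sign.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:main}}

Part (1) is contained in Theorem~\ref{thm:acc}. By Proposition~\ref{prop:large} below, the forms with an inaccessible prime $p>M$ have upper density tending to $0$ as $M\to\infty$. Using Lemma~\ref{lem:p} for $p\leq M$, we see that the forms for which every prime is accessible have lower density at least
\[
1-1200\sum_pp^{9-n}\geq1-0.02\cdot2^{25-n}.
\]
These forms are everywhere locally soluble, so Theorem~\ref{thm:acc} gives (2). The conditions at $p\leq M$ are congruence conditions, so the same proportion is obtained in the dilates of any real box. Taking a box in the open set of Lemma~\ref{lem:real} gives (3). \qed

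\section{The sieve of Ekedahl}\label{s:eke}

For distinct points $x,y\in\PP^n$, write $x\to y$ if $F_j(x,y)=0$ for all $j\neq4$. This means that the line $xy$ either lies in $X_F$ or cuts out the divisor $4x+y$. A \emph{chain} from $x$ to $y$ is a non-collinear triple $(x,z,y)$ with $x\to z\to y$. Given $x,y\in X_F$, the conditions on $z$ are the seven equations
\begin{equation}\label{eq:chain}
F_j(x,z)=0\quad(1\leq j\leq3),\qquad F_j(z,y)=0\quad(0\leq j\leq3).
\end{equation}

\begin{proposition}\label{prop:large}
For every $\ve>0$ there is an $M$ such that, for all $F\in V(\ZZ)$ outside a set of upper density at most $\ve$, the following holds for every prime $p>M$. The prime $p$ is accessible, and there is a chain over $\QQ_p$ from any point of $X_F(\QQ_p)$ to any other.
\end{proposition}

We must allow the two points to be congruent modulo $p$, and to reduce to singular points. The following definition covers all the resulting degenerations of \eqref{eq:chain}. A \emph{test datum} $\tau$ over a field $k$ consists of
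\begin{itemize}
\item subspaces $\Lambda,U\subset k^{n+1}$ of dimensions $2$ and $n-2$, with $\Lambda\cap U=0$;
\item for $i=2,3,4$, a space $\Phi_i$ of linear functionals on the forms of degree $5-i$ on $\Lambda$, of dimension $2,2,1$ respectively.
\end{itemize}
Each $\phi\in\Phi_i$ gives a form $u\mapsto\phi(F_i(\cdot,u))$ of degree $i$ on $U$. Choosing bases and adjoining $F|_U$, we get six forms of degrees $2,2,3,3,4,5$. Let $Y_\tau(F)\subset\PP(U)\cong\PP^{n-3}$ be their zero scheme. We call $F$ \emph{rich} if $Y_\tau(F)$ is integral of dimension $n-9$ for every test datum $\tau$ over $\bar k$.

\begin{lemma}\label{lem:rich}
The forms which are not rich have codimension at least $2$ in $V$.
\end{lemma}

\begin{proof}
For fixed $\tau$, the linear map sending $F$ to the six forms is surjective. By Lemma~\ref{lem:ben}, the forms which fail for $\tau$ have codimension at least $\binom{n-8}2$. The test data have dimension
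\[
2(n-1)+3(n-2)+4+2+1=5n-1,
\]
and $\binom{n-8}2\geq5n+1$ for $n\geq25$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Richness is a constructible condition over $\ZZ$. So there is a closed subscheme of $V_\ZZ$, of codimension at least $2$, which contains all the non-rich forms over $\FF_p$ once $p$ is large. By Ekedahl's sieve (\cite{Eke}, see \cite[Lemma~3.3]{BBL}), the upper density of the forms reducing into this subscheme modulo some $p>M$ tends to $0$ as $M\to\infty$. It therefore suffices to treat $F$ with rich reduction modulo $p$, for $p$ large in terms of $n$.

Let $x\neq y$ be any points of $\PP^n(\QQ_p)$, and let $\Lambda\subset\ZZ_p^{n+1}$ be the saturated lattice of rank $2$ that they span. Inside a complement of $\Lambda$, choose a direct summand $U$ of rank $n-2$ on which $F_1(x,\cdot)$ vanishes. For $i=2,3$ let $\Phi_i$ be the saturated lattice of functionals spanned by evaluation at $x$ and at $y$. Let $\Phi_4$ be the one spanned by evaluation at $y$. These lattices reduce to a test datum over $\FF_p$. By the Lang--Weil estimate \cite{LW} and Hensel's lemma, the six forms have a non-singular common zero $z\in\PP(U)(\QQ_p)$.

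Over $\QQ_p$, the six forms are equivalent to the restrictions to $U$ of
\begin{equation}\label{eq:six}
F_2(x,\cdot),\quad F_2(y,\cdot),\quad F_3(x,\cdot),\quad F_3(y,\cdot),\quad F_4(y,\cdot),\quad F.
\end{equation}
Thus $z$ lies on $X_F$, lies off the line $xy$, satisfies \eqref{eq:chain}, and is a non-singular solution of \eqref{eq:back}. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thm:acc} --- strategy}\label{s:strat}

Let $\cX=\{(F,x):F(x)=0\}\subset V\times\PP^n$. A chain $(x,z,y)$ over $\QQ_v$ is \emph{admissible} if $x$ and $z$ are balanced; this is a condition only when $v=\infty$. There are three steps.

\subsubsection*{Step 1} We approximate local chains which have a common rational starting point.

\begin{proposition}\label{prop:approx}
There is a dense open subset $\cX^\circ\subset\cX$ over $\QQ$, stable under $\mathrm{GL}_{n+1}$, with the following property. Let $(F,x)\in\cX^\circ(\QQ)$ and let $S$ be a finite set of places containing $\infty$. For each $v\in S$, suppose that there is an admissible chain over $\QQ_v$ from $x$ to $y_v$. Then $(y_v)_{v\in S}$ lies in the closure of $X_F(\QQ)$.
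\end{proposition}

\subsubsection*{Step 2} At any one place, finitely many starting regions suffice, locally uniformly in $F$.

\begin{proposition}\label{prop:small}
Let $v$ be a place. For all $F\in V(\QQ_v)$ with $X_F(\QQ_v)\neq\emptyset$, outside a set of measure zero, there are a neighbourhood $\Omega$ of $F$ and a non-empty finite collection of pairs $(P_i,Q_i)$ of open balls in $\PP^n(\QQ_v)$ such that, for every $F'\in\Omega$:
\begin{enumerate}
\item $X_{F'}$ is smooth and meets each $P_i$ and each $Q_i$;
\item there is an admissible chain from any point of $X_{F'}\cap P_i$ to any point of $X_{F'}\cap Q_i$;
\item if $v$ is accessible for $F'$, then the $Q_i$ cover $X_{F'}(\QQ_v)$.
\end{enumerate}
\end{proposition}

\subsubsection*{Step 3} We find the starting points.

\begin{proposition}\label{prop:start}
Let $T$ be a finite set of places and let $P_v\subset\PP^n(\QQ_v)$ be an open ball for each $v\in T$. Consider the $F\in V(\ZZ)$ for which $X_F$ is smooth, is everywhere locally soluble and meets each $P_v$. Outside a set of density zero, each of them has a rational zero $x\in\prod_{v\in T}P_v$ with $(F,x)\in\cX^\circ$.
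\end{proposition}

We shall use that a subset of $V(\QQ_v)$ defined by a first-order condition is semi-algebraic, by the theorems of Tarski--Seidenberg and Macintyre \cite{Mac}. Its boundary therefore has measure zero.

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Fix $\ve>0$, take $M$ from Proposition~\ref{prop:large}, and let $T$ consist of $\infty$ and the primes up to $M$. For $v\in T$, consider the soluble forms in $V(\ZZ_v)$, or in $[-1,1]^N$ if $v=\infty$. Apart from a semi-algebraic set of measure at most $\ve/\#T$, they are covered by finitely many boxes $\Omega$ as in Proposition~\ref{prop:small}. Only finitely many balls $P_i$ occur, and we apply Proposition~\ref{prop:start} to each choice of one of them for every $v\in T$. Discarding a set of upper density at most $2\ve$, we may suppose that our everywhere locally soluble form $F$ is exceptional for none of these applications, nor for Proposition~\ref{prop:large}, and that it lies in one of the boxes at each $v\in T$ (after scaling, if $v=\infty$).

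Then $\Sigma\subset T$. For $v\in T$ let $O_v=X_F(\QQ_v)\cap\bigcup_iQ_i$, and for $v\notin T$ let $O_v=X_F(\QQ_v)$. Each $O_v$ is non-empty and open, and equals $X_F(\QQ_v)$ if $v\notin\Sigma$.

Let $S\supset T$ be finite and let $y_v\in O_v$ for $v\in S$. For each $v\in T$ choose $i$ with $y_v\in Q_i$. There is a rational point $x$, with $(F,x)\in\cX^\circ$, which lies in all the corresponding balls $P_i$. So there is an admissible chain from $x$ to $y_v$ for $v\in T$. For $v\in S\setminus T$ we move $y_v$ slightly, if necessary, to make it different from $x$. Proposition~\ref{prop:large} then gives a chain from $x$ to $y_v$. Proposition~\ref{prop:approx} shows that $(y_v)_{v\in S}$ lies in the closure of $X_F(\QQ)$. Since $\ve$ is arbitrary, the theorem follows.
\end{proof}

\section{Chains of highly tangent lines}\label{s:chains}

\subsection{Lines at one point}

We work in characteristic zero. Let $x$ be a smooth point of $X_F$. The space
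\[
T_x=\{u:F_1(x,u)=0\}/\langle x\rangle
\]
has dimension $n-1$, and $F_2(x,\cdot)$ induces a quadratic form $q_x$ on it. The cubic form $F_3(x,\cdot)$ is well defined on $T_x$ modulo $q_x$. Let $Z_x\subset\PP(T_x)$ be the common zero scheme of the two forms. We call $x$ \emph{ordinary} if $q_x$ is non-degenerate and $Z_x$ is smooth of codimension $2$. The ordinary points form a dense open subset of $\cX$, over which the $Z_x$ form a smooth family.

For $u\in Z_x$ we have $F(sx+tu)=t^4(sF_4(x,u)+tF(u))$. If $F_4(x,u)\neq0$, the point
\[
\rho_x(u)=F(u)x-F_4(x,u)u
\]
therefore satisfies $x\to\rho_x(u)$. Conversely, if $x\to y$ and $F_4(x,y)\neq0$, then $y$ defines a point of $Z_x$ and $\rho_x(y)=y$.

The quadratic form $F_2(x,\cdot)$ is half the Hessian form. For it, $x$ is an isotropic vector with orthogonal space $F_1(x,\cdot)=0$. So it is the sum of $q_x$ and a hyperbolic plane. If $x$ is ordinary and balanced over $\QQ_v$, it follows that $q_x$ vanishes on a subspace of dimension $10$. For finite $v$ this holds because $n-1\geq23$. A cubic form in $10$ variables has a zero over each $\QQ_v$ (see \cite{Lewis}), so $Z_x(\QQ_v)$ is non-empty. It is infinite, since $Z_x$ is smooth.

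\begin{lemma}\label{lem:Z}
Let $F\in V(\QQ)$, and let $x\in X_F(\QQ)$ be ordinary and balanced at $\infty$. Then $Z_x$ satisfies weak approximation.
\end{lemma}

\begin{proof}
We use the theorem that a smooth cubic hypersurface in $\PP^9$ over $\QQ$ has a rational point and satisfies weak approximation. The first assertion is due to Heath-Brown \cite{HB} and the second to Hooley \cite{Hoo}. (Approximation at the finite places also follows directly from \cite{BHB}.)

Let $\Gamma$ be the variety of $10$-dimensional subspaces of $T_x$ on which $q_x$ vanishes. It has a rational point by the Hasse--Minkowski theorem. Being a flag variety, it is then rational and satisfies weak approximation. The incidence variety
\[
I=\{(u,L)\in Z_x\times\Gamma:u\in\PP(L)\}
\]
is a bundle of flag varieties over $Z_x$, so it is smooth and geometrically irreducible. By generic smoothness, the fibres of $I\to\Gamma$ over a dense open set $\Gamma^\circ$ are smooth cubic hypersurfaces in $\PP^9$.

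Let $u_v\in Z_x(\QQ_v)$ be given at finitely many places. By Witt's theorem each lifts to a point $(u_v,L_v)\in I(\QQ_v)$. After a small perturbation we have $L_v\in\Gamma^\circ$. Choose $L\in\Gamma^\circ(\QQ)$ close to all the $L_v$. By the implicit function theorem, $Z_x\cap\PP(L)$ has local points close to the $u_v$. The theorem just quoted approximates these by a rational point.
\end{proof}

\subsection{Approximation along chains}

Let $\cC$ be the variety of quadruples $(F,x,z,y)$ in which $(x,z,y)$ is a chain on $X_F$. If $x,z,y$ are taken as coordinate points, the conditions say that nine coefficients of $F$ vanish. So $\cC$ is a vector bundle over the variety of non-collinear triples, and it is smooth and geometrically irreducible. Both $(F,x)$ and $(F,z)$ range over all of $\cX$, since each step of a chain imposes only four equations on the new point. Hence the conditions
\[
x\text{ and }z\text{ are ordinary},\qquad F_4(x,z)F_4(z,y)\neq0
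\]
define a dense open subset $\cC^\circ\subset\cC$.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Consider the map $\cC\to\cX$ given by $(F,x)$. Let $\cX^\circ$ be the largest open set over which this map is smooth and $\cC^\circ$ is dense in every fibre. It is stable under $\mathrm{GL}_{n+1}$. It is non-empty by generic smoothness and a dimension count.

Let $(x,z_v,y_v)$ be the given chains. The fibre over $(F,x)$ is smooth, so after moving $z_v$ and $y_v$ slightly we may assume that they lie in $\cC^\circ$. Apply Lemma~\ref{lem:Z} at $x$, followed by $\rho_x$. This gives $z\in X_F(\QQ)$ as close as we like to every $z_v$. In particular $z$ is ordinary and balanced. Since $Z_z$ varies in a smooth family, it has a $\QQ_v$-point whose image under $\rho_z$ is close to $y_v$, for each $v\in S$. Applying Lemma~\ref{lem:Z} at $z$, followed by $\rho_z$, completes the proof.
\end{proof}

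\subsection{Free chains}

A chain is \emph{free} if $z$ is a non-singular solution of \eqref{eq:chain}. Suppose that $X_F$ is smooth and has a free admissible chain from $x$ to $y$ over $\QQ_v$. The implicit function theorem then gives a neighbourhood of $F$ and balls $P\ni x$, $Q\ni y$ which satisfy (1) and (2) of Proposition~\ref{prop:small}. Our task is to find enough free chains.

\begin{lemma}\label{lem:nonfree}
Let $F$ be rich, with $X_F$ smooth, and let $x,y\in X_F$ be distinct. The non-free chains from $x$ to $y$ form a set of dimension at most $n-8$.
\end{lemma}

\begin{proof}
Suppose that their middle points form a set $D$ of dimension at least $n-7$. It lies in the hyperplane $H$ given by $F_1(x,\cdot)=0$. A general linear subspace $\PP(U)$ of codimension $2$ in $H$ misses the line $xy$ and meets $D$ in dimension at least $n-9$. By richness, the forms \eqref{eq:six} define an integral subscheme of $\PP(U)$ of dimension $n-9$. So $D$ contains one of its smooth points. There the six differentials are independent on $U$, while $F_1(x,\cdot)$ is non-zero and vanishes on $U$. All seven differentials are thus independent, which is a contradiction.
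\end{proof}

The set of all chains from $x$ to $y$ has dimension at least $n-7$. Hence free chains exist, and they form a dense open subset of $\cC$.

\begin{lemma}\label{lem:every}
Let $F\in V(\QQ_v)$ be rich, with $X_F$ smooth and $v$ accessible. Then every $y\in X_F(\QQ_v)$ is the end of a free admissible chain over $\QQ_v$.
\end{lemma}

\begin{proof}
Applying Definition~\ref{def:acc} twice gives balanced points with $x\to z\to y$. The eight equations on $(x,z)$ have a block triangular Jacobian matrix of rank $8$. With $y$ fixed, the nearby solutions therefore form a $\QQ_v$-manifold of dimension $2n-8$. The pairs collinear with $y$ lie in a variety of dimension $n+1$. By Lemma~\ref{lem:nonfree}, those giving non-free chains lie in a variety of dimension at most $(n-1)+(n-8)=2n-9$. Some nearby solution avoids both varieties.
\end{proof}

\begin{lemma}\label{lem:some}
Every $F\in V(\QQ_v)$ with $X_F(\QQ_v)\neq\emptyset$ is a limit of forms which have a free admissible chain over $\QQ_v$.
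\end{lemma}

\begin{proof}
We first show how to add one step. Let $z$ be ordinary and balanced, and let $\ell$ be a line through $z$. Since $Z_z(\QQ_v)$ is infinite, it contains a direction $u$ different from that of $\ell$. Choose coordinates in which $z=e_1$, $u=e_2$ and $\ell=\langle e_0,e_1\rangle$. Adding a small multiple of $X_1X_2^4$ to $F$ makes $F_4(z,u)$ non-zero and leaves $F|_\ell$ unchanged. Then $y=\rho_z(u)$ lies off $\ell$, and $z\to y$.

Next we find balanced points with $x\to z$, after a small change of $F$. If $v$ is finite, move $(F,x)$ in $\cX(\QQ_v)$ until $x$ is ordinary, and add one step.

If $v=\infty$, then by Lemma~\ref{lem:hess} we may assume that the Hessian of $F$ has corank at most $2$ at every point of some real $\PP^4\subset\PP^n$. This $\PP^4$ contains a real line lying in $X_F$. Indeed, a general quintic threefold contains $2875$ lines, which is an odd number, and the existence of a real line passes to limits. Let $\lambda_1\geq\dots\geq\lambda_{n+1}$ be the eigenvalues of the Hessian on the unit circle above this line. The Hessian is an odd function of the point, and hence so is $\lambda_{11}+\lambda_{n-9}$. This sum therefore vanishes at some $x$. If $\lambda_{11}(x)=0$, the corank at $x$ is at least $n-19>2$, which is impossible. Thus $\lambda_{11}(x)>0>\lambda_{n-9}(x)$, and $x$ is balanced. Let $z$ be a nearby point of the line.

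The triples $(F,x,z)$ with $x\to z$ form a vector bundle over the pairs of distinct points. So for any $v$ we may move our triple slightly to make $z$ ordinary. Adding one step, with $\ell=xz$, gives an admissible chain. Finally, free chains are dense in $\cC(\QQ_v)$, because $\cC$ is smooth and irreducible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
The forms with a free admissible chain make up a semi-algebraic set. So do the forms for which $v$ is accessible. Discard the boundaries of these two sets, together with the singular forms and the non-rich forms. This removes a set of measure zero.

If $v$ is accessible for $F$, then Lemma~\ref{lem:every} gives a pair $(P,Q)$ with $y\in Q$ for each $y\in X_F(\QQ_v)$. Finitely many of the $Q$ cover the compact set $X_F(\QQ_v)$, and they still cover $X_{F'}(\QQ_v)$ for $F'$ near $F$. If $v$ is inaccessible for $F$, then it is inaccessible for all nearby $F'$, and (3) is vacuous. By Lemma~\ref{lem:some} and the removal of the boundary, $F$ has a free admissible chain. This provides one pair $(P,Q)$, as required.
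\end{proof}

\section{An application of the second moment method}\label{s:moment}

It remains to prove Proposition~\ref{prop:start}. Fix $\ve>0$ and a large $M$. Enlarge $T$ so that it consists of $\infty$ and the primes up to $M$, taking $P_v=\PP^n(\QQ_v)$ at the new places. Let
\[
\Theta\subset[-1,1]^N\times\prod_{p\leq M}V(\ZZ_p)
\]
be the set of tuples $(F_v)$ such that each $F_v$ has a non-singular zero in $P_v$. It is relatively open, with boundary of measure zero. A \emph{cell} is a product $\Omega=\prod_{v\in T}\Omega_v$ of a real box and cosets of subgroups $p^jV(\ZZ_p)$. Given a cell and a large $A$, let $\cF$ be the set of $F\in V(\ZZ)$ with $F/A\in\Omega_\infty$ and $F\in\Omega_p$ for all $p\leq M$. Thus $\#\cF\sim\mathrm{vol}(\Omega)A^N$.

We shall show that each point of $\Theta$ has a neighbourhood with the following property. For every cell inside it, the proportion of exceptional forms in $\cF$ is $O_n(\ve+M^{-1})$ when $A$ is large. This suffices, because all but an arbitrarily small part of $\Theta$ can be divided into finitely many such cells.

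Fix $(F_v)\in\Theta$, and choose a non-singular zero of $F_v$ in $\QQ_v^{n+1}$ above $P_v$, primitive if $v$ is finite. Let $w_v\geq0$ be a compactly supported function which is positive at this zero, and is smooth or locally constant according as $v$ is real or finite. We take its support so small that it lies above $P_v$ and contains no zero of $\nabla F_v$. We also require the support to lie in an open half-space if $v=\infty$, and to consist of primitive vectors otherwise. For $F$ near $F_v$, let
\[
\sigma_v(F)=\int_{F(x)=0}w_v(x)\,\frac{\mathrm{d}x}{\mathrm{d}F}
\]
be the integral against the Leray measure. This is positive and continuous in $F$. Choose the neighbourhood so that $\sigma=\prod_{v\in T}\sigma_v$ varies on it by a factor of at most $1+\ve$, and let $\Omega$ be a cell inside it.

Put $B=A^{1/20}$ and $E=B^{n-4}/A$, so that $E\geq B$. Define
\[
w(x)=w_\infty(x/B)\prod_{p\leq M}w_p(x),\qquad R(F)=\sum_{\substack{x\in\ZZ^{n+1}\text{ primitive}\\F(x)=0}}w(x).
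\]

\begin{lemma}\label{lem:mom}
For $k=1,2$ there is a constant $c_k=1+O_n(M^{-1})$ such that, as $A\to\infty$,
\[
\sum_{F\in\cF}R(F)^k=(c_k+o(1))A^NE^k\int_\Omega\sigma^k.
\]
\end{lemma}

\begin{proof}
Distinct primitive vectors in the support of $w$ are linearly independent. Once the case $k=1$ is known, the diagonal terms for $k=2$ contribute $O(A^NE)$, which is negligible. So let $\x=(x)$ or $(x,x')$ be a $k$-tuple of independent primitive vectors in the support of $w$. Let $L$ be the kernel of the evaluation map $V(\ZZ)\to\ZZ^k$ at $\x$.

For $k=1$ put $g=\theta=1$. For $k=2$ let $g$ be the greatest common divisor of the coordinates of $x\wedge x'$, and put $\theta=|x\wedge x'|/B^2$. The image of the evaluation map has index $g$, as one sees in a basis with $x=e_0$ and $x'=ae_0+ge_1$. Since the Veronese map is an embedding, it follows that $\det L\gg B^{5k}\theta/g$.

The linear forms $x_iX_j-x_jX_i$ generate the ideal of the point $x$ over $\QQ$. For two distinct points, the product of their ideals agrees with the intersection in degree $5$. Hence all the successive minima of $L$ are $O(B^2)$.

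Put $\Omega_p=V(\ZZ_p)$ for $p>M$. For every place $v$, let $K_v(\x)$ be the Leray volume of the set of $F\in\Omega_v$ which vanish at $\x$, taken with respect to the evaluation map. For a prime $p$, this is $|g|_p^{-1}$ times the proportion of $L\otimes\ZZ_p$ lying in $\Omega_p$. Counting the points of a lattice coset in a convex body gives
\begin{equation}\label{eq:count}
\#(\cF\cap L)=\frac{A^{N-k}}{B^{5k}}\left(K_\infty(\x/B)\prod_pK_p(\x)+O\left(\frac g\theta\cdot\frac{B^2}A\right)\right).
\end{equation}
The main term in the bracket is $O(g/\theta)$.

We claim that $g^4$ and $\theta^{-4}$ are bounded on average when $k=2$. Fix $x$. If $h\mid g$, then $h\ll B^2$ and $x'$ is a multiple of $x$ modulo $h$. Hence
\[
\sum_{x'}g^4\ll\sum_{h\ll B^2}h^5\left((B/h)^{n+1}+1\right)\ll B^{n+1}+B^{12}\ll B^{n+1}.
\]
There are $O(\delta^nB^{n+1}+B)$ vectors $x'$ with $\theta\leq\delta$, and always $\theta\geq B^{-2}$. A dyadic decomposition gives $\sum_{x'}\theta^{-4}\ll B^{n+1}+B^9$. This proves the claim.

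By the Cauchy--Schwarz inequality, the tuples with $g>G$ or $\theta<1/G$ therefore contribute $O(G^{-2})$ to the average of the bracket in \eqref{eq:count}. The error term contributes $o(1)$. On the remaining tuples the main term is bounded. The conditions that $\x$ be primitive and that $p\nmid g$, for all primes $p>G'$, remove only a proportion $O(1/G')$ of the tuples. We may thus compute the average by Riemann sums in residue classes, and then let $G'$ and $G$ tend to infinity. We find that
\[
\sum_\x w^{\otimes k}(\x)\,\#(\cF\cap L)=(c_k+o(1))A^NE^k\prod_{v\in T}\int w_v^{\otimes k}(\x)K_v(\x)\,\mathrm{d}\x.
\]
Here $c_k$ is the product, over $p>M$, of the integrals of $|g|_p^{-1}$ over primitive $k$-tuples. Each factor is $1+O(p^{-2})$. Finally, the integral at $v\in T$ equals $\int_{\Omega_v}\sigma_v^k$ by Fubini's theorem, since both compute the weighted Leray volume of the set of pairs $(F,\x)$ with $F$ vanishing at $\x$.
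\end{proof}

Let $R^\circ(F)$ be the part of $R(F)$ coming from those $x$ with $(F,x)\in\cX^\circ$. The set $\cX^\circ$ is stable under $\mathrm{GL}_{n+1}$. So for each $x$, the forms with $(F,x)\in\cX\setminus\cX^\circ$ lie in a proper subvariety of $L\otimes\QQ$ of bounded degree. In a reduced basis of $L$, every coordinate has a range of length $\gg A/B^2$. The subvariety therefore contains $O(A^{N-1}B^{-5}\cdot B^2/A)$ elements of $\cF$. It follows that $R^\circ$ has the same asymptotic first moment as $R$. By Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality,
\[
\#\{F\in\cF:R^\circ(F)>0\}\geq\frac{\left(\sum_{F\in\cF}R^\circ(F)\right)^2}{\sum_{F\in\cF}R(F)^2}\geq\left(\frac{c_1^2}{c_2(1+\ve)^2}+o(1)\right)\#\cF.
\]
Every form counted on the left has a rational zero of the required kind. This proves Proposition~\ref{prop:start}, and with it Theorems~\ref{thm:acc} and~\ref{thm:main}. \qed

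\end{document}
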